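\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity in plasticity with hardening]{Boundary regularity in elasto-plasticity with hardening: improved exponents and the failure of $W^{1,2}$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-static von Mises plasticity with kinematic or isotropic hardening near the boundary. Bul\'i\v cek, Frehse and Specovius-Neugebauer obtained $3/5-\delta$ normal derivatives in $L^2$ for the stress and $1/5-\delta$ for its rate, and left the optimal regularity open. We obtain $2/3$ and $1/3$ in every dimension, for both boundary conditions, uniformly in the viscoplastic approximation. For kinematic hardening and a flat boundary we reach $8/11-\delta$ and $4/11-\delta$. We then prove that a full derivative is impossible in their class of data: for $d\ge3$ the stress may fail to lie in $W^{\alpha,2}$ for some $\alpha<1$, even for an isotropic material with a flat boundary. For isotropic hardening our positive result requires smoother loads, and we show that the tangential estimate is false without some such assumption.
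\end{abstract}

\maketitle

\section{Introduction}

The stress in an elasto-plastic body with kinematic hardening has one square integrable derivative in the interior and along the boundary. This paper asks how much of that derivative survives in the normal direction, for this model and for isotropic hardening.

\subsection{Physical background}
Let $\mO\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. The unknowns are the displacement $u$, with strain $\eps(u)=\frac12(\nabla u+\nabla u^T)$, and the pair $z=(\sigma,\xi)$ of stress and hardening variable. Put $\cA z=(A\sigma,H\xi)$, where the compliance $A$ and the hardening modulus $H$ are constant, symmetric and positive definite. Fix $\kappa>0$, and let the index $D$ denote the deviator.

For \textbf{kinematic hardening}, $\xi$ is a symmetric matrix, and the yield function and its gradient are
\[
F(z)=|\sigma_D-\xi_D|-\kappa,\qquad N(z)=(n,-n),\qquad n=\frac{\sigma_D-\xi_D}{|\sigma_D-\xi_D|}.
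\]
For \textbf{isotropic hardening}, $\xi$ and $H$ are scalars and
\[
F(z)=|\sigma_D|-\xi-\kappa,\qquad N(z)=(n,-1),\qquad n=\frac{\sigma_D}{|\sigma_D|}.
\]
In both cases the constitutive law is
\begin{equation}\label{law}
\cA\dot z+P=(\eps(\dot u),0),\qquad P=\lambda N(z).
\end{equation}
Plasticity, which we call the case $\mu=0$, means $\lambda\ge0$, $F(z)\le0$ and $\lambda F(z)=0$. Its viscoplastic approximation with parameter $\mu>0$ has $\lambda=\mu^{-1}F(z)_+$. Thus $P\in\partial\Phi(z)$, where the convex function $\Phi$ is the indicator of $\{F\le0\}$ or equals $F_+^2/(2\mu)$.

\subsection{Weak formulation and the main results}
Split the boundary into a Dirichlet part $\partial\mO_D$ and a Neumann part $\partial\mO_N$. Let $\mathcal V$ consist of the $W^{1,2}$ vector fields vanishing on $\partial\mO_D$. Given $u_0$ and $\sigma_0$, we require
\begin{equation}\label{bc}
\begin{gathered}
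u-u_0\in\mathcal V,\qquad \int_\mO(\sigma-\sigma_0)\cdot\eps(w)=0\quad\text{for all }w\in\mathcal V,\\
u(0)=u_0(0),\qquad z(0)=(\sigma_0(0),0).
\end{gathered}
\end{equation}
If $\partial\mO_D$ is empty, displacements are understood modulo rigid motions. We use the class of data of \cite{BFS}:
\begin{equation}\label{data}
\begin{gathered}
\sigma_0\in W^{2,\infty}(0,T;L^2)\cap W^{1,\infty}(0,T;W^{1,2}),\\
u_0\in W^{2,\infty}(0,T;W^{1,2})\cap W^{1,\infty}(0,T;W^{2,2}),\\
\eps(u_0(0))=A\sigma_0(0),\qquad \|\sigma_{0D}(0)\|_\infty<\kappa .
\end{gathered}
\end{equation}
We take the following facts from \cite{J} and \cite[Theorems 1.1, 1.2]{BFS}. For each $\mu\ge0$ the problem has a unique solution. It satisfies
\begin{equation}\label{basic}
\sup_t\big(\|\dot z\|_2+\|P\|_2+\|\dot u\|_{1,2}\big)\le C
\end{equation}
with $C$ independent of $\mu$. As $\mu\to0$, the solutions converge weakly to the one with $\mu=0$.

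Call $x_0\in\partial\mO$ \emph{regular} if, near $x_0$, the boundary is of class $C^{1,1}$ and carries only one of the two boundary conditions. Write $\Delta^hw=w(\cdot+h)-w$, and let $\|\Delta^hw\|_B$ be its $L^2$ norm over the points $x$ with $x,x+h\in\mO\cap B$. We say that $(R_\alpha)$ holds at $x_0$ if, for some ball $B$ centred at $x_0$ and all $h\in\mathbb R^d$,
\[
\sup_t\|\Delta^hz\|_B\le C|h|^\alpha,\qquad
\int_0^T\big(\|\Delta^h\dot z\|_B^2+\|\Delta^h\nabla\dot u\|_B^2\big)\,dt\le C|h|^{\alpha}.
\]
So $z$ has $\alpha$ derivatives in the sense of Nikolskii, and the rates have $\alpha/2$.

\begin{Theorem}[Both models]\label{T1}
Assume \eqref{data} and let $x_0$ be regular. For isotropic hardening assume also that $\sigma_0\in L^1(0,T;W^{2,2})$ and that the boundary is $C^{2,1}$ near $x_0$. Then $(R_{2/3})$ holds at $x_0$, uniformly in $\mu\ge0$.
\end{Theorem}

\begin{Theorem}[Kinematic hardening]\label{T2}
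Assume \eqref{data}, let $\mu=0$, and let the boundary be flat near the regular point $x_0$. For kinematic hardening, $(R_\alpha)$ holds at $x_0$ for every $\alpha<8/11$.
\end{Theorem}

\begin{Theorem}[Loss of regularity]\label{T3}
Let $d\ge3$ and $\mu=0$. Let $\mO$ be smooth and coincide with $\{x_d>0\}$ near $0$, with any splitting of the boundary. Let $A$ be isotropic, let $H$ be a positive scalar, and put $\alpha_0=1-\frac1{250d}$.

\emph{(i)} For either model there are data satisfying \eqref{data} such that
\[
\limsup_{h\downarrow0}\,h^{-\alpha_0}\|\Delta^{he_d}\sigma(t)\|_B=\infty
\]
for all $t\in[T/2,T]$ and all balls $B$ centred at $0$. In particular, $\sigma(t)\notin W^{\alpha_0,2}(\mO\cap B)$.

\emph{(ii)} For isotropic hardening there are also data satisfying \eqref{data} for which this holds with the tangential direction $e_1$ in place of $e_d$.
\end{Theorem}

We now compare these results with earlier work. Interior $W^{1,2}$ estimates go back to Seregin \cite{S1}, and the half derivative of the rates to Frehse and Specovius-Neugebauer \cite{FS}. At the boundary, the exponent for the stress was raised from $1/3-\delta$ in \cite{AN} to $1/2-\delta$ in \cite{K}, and slightly above $1/2$ in \cite{FL1,FL2}. The best result known to us is that of \cite{BFS}, where the proof is written for a flat boundary. It gives $3/5-\delta$ for $z$ and $1/5-\delta$ for $\dot z$. For isotropic hardening it gives smaller, dimension dependent exponents near $\partial\mO_N$, and no differentiability of $\nabla\dot u$.

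For counterexamples, \cite{BFS} refers to \cite{S2,K}. To our knowledge, these concern perfect plasticity and the time derivatives, respectively. We know of no earlier example in which the stress of a hardening model leaves $W^{1,2}$.

The extra hypotheses for isotropic hardening enter only in the tangential estimate, Lemma \ref{tan}. That estimate is stated in \cite[Theorem 1.2]{BFS} under \eqref{data} alone, and Theorem \ref{T3}(ii) shows that it is false in this generality. The computation in \cite[Section 2.2]{BFS} omits the term $\int\partial_jP\cdot(\partial_j\sigma_0,0)$, which is harmless only for kinematic hardening.

Testing with time averages of differences comes from \cite{FS}, and our treatment of the boundary integral follows \cite[Lemma 3.2]{BFS}. The gain in Theorem \ref{T1} comes from using the dissipation, instead of interpolation in time, to estimate the rates. Theorem \ref{T2} also uses the curvature of the yield surface, in the spirit of the stability estimates for the play operator in \cite{Kr}. The mechanism behind Theorem \ref{T3}(i) is analogous to the near-critical reflection of internal waves \cite{DY}.

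We do not determine the optimal exponent. For kinematic hardening, a flat boundary and $d\ge3$, it lies in $[8/11,\alpha_0]$. We also leave open whether $W^{1,2}$ regularity holds for $d=2$ or for $C^\infty$ data.

\section{Time regularity and tangential estimates}

Constants are independent of $\mu$. We write $\|\cdot\|$ for the norm of $L^2(\mO)$, and $\|\cdot\|_Q$ and $\iint$ for the $L^2$ norm and the integral over $(0,T)\times\mO$. We extend the data, and hence the solution, to $(0,T+1)$.

Put $z_0=(\sigma_0,\sigma_0)$ for kinematic and $z_0=(\sigma_0,0)$ for isotropic hardening. In the first case every value of $P$ is orthogonal to every value of $z_0$. Set $y=z-z_0$, $s=\sigma-\sigma_0$ and $v=u-u_0$. Then
\begin{equation}\label{eq}
\cA\dot y+P=(\eps(\dot v),0)+\dot f,\qquad f:=(\eps(u_0),0)-\cA z_0,
\end{equation}
where $z_0$ and $f$ have the regularity of $\sigma_0$. Moreover, $\int s\cdot\nabla w=0$ for $w\in\mathcal V$.

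\subsection{Fractional time regularity}
For $0<\tau\le1$ put $\delta_\tau w=w(t+\tau)-w(t)$. Let $Mw$ and $M^-w$ be the means of $w$ over $(t,t+\tau)$ and $(t-\tau,t)$, with $\dot z=0$ for $t<0$. The second estimate below is that of \cite{FS,BFS}.

\begin{Lemma}\label{time}
For $\mu\ge0$,
\[
\iint\delta_\tau P\cdot\delta_\tau z\le C\tau^2,\qquad \|\dot z-M\dot z\|_Q^2+\|\dot z-M^-\dot z\|_Q^2\le C\tau .
\]
\end{Lemma}

\begin{proof}
Apply $\delta_\tau$ to \eqref{eq} and test with $\delta_\tau y$. This gives
\[
\iint\delta_\tau P\cdot\delta_\tau z\le C\|\delta_\tau y(0)\|^2+\iint\delta_\tau\dot f\cdot\delta_\tau y+\iint\delta_\tau P\cdot\delta_\tau z_0 .
\]
The first two terms are $O(\tau^2)$ by \eqref{basic}. So is the third, once the difference is moved from $P$ onto $\delta_\tau z_0$.

Next test \eqref{eq} with $\dot y-M\dot y$. The terms containing $\dot f$ or $\dot z_0$ are $O(\tau)$. By convexity, $P\cdot(\dot z-M\dot z)\ge(I-M)\partial_t\Phi(z)$. Since $\frac d{dt}\int\Phi(z)=\int P\cdot\dot z$ is bounded, the integral of this expression is at least $-C\tau$. Finally,
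\[
-2\cA\dot y\cdot\delta_r\dot y=\cA\delta_r\dot y\cdot\delta_r\dot y-\delta_r(\cA\dot y\cdot\dot y),
\]
and the last term has integral $O(r)$. Hence $\tau^{-1}\int_0^\tau\|\delta_r\dot y\|_Q^2\,dr\le C\tau$. Jensen's inequality and \eqref{basic} finish the proof.
\end{proof}

\subsection{Tangential derivatives}
Choose any direction $e_d$ close to the inner normal at $x_0$. In a neighbourhood $U$ of $x_0$ we have $\mO=\{\varrho>0\}$, where $\varrho=x_d-\varphi(x')$. The fields $X_j=\partial_j+(\partial_j\varphi)\partial_d$, $j<d$, are tangential and divergence free. Below, $\phi\in C_c^\infty(U)$ is arbitrary with $0\le\phi\le1$.

For fixed $\mu>0$, the functions $\dot z$, $P$ and $\nabla\dot u$ are bounded in time with values in $W^{1,2}$, locally in $\overline\mO\cap U$. Indeed, $(\dot z,\dot u)$ solves a linear elasticity problem with source $P$, so elliptic regularity gives
\[
\|\phi\dot z\|_{1,2}+\|\phi\dot u\|_{2,2}\le C(1+\|P\|+\|\phi P\|_{1,2}).
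\]
Since $P$ is a Lipschitz function of $z$ (on $\{\xi\ge0\}$ in the isotropic case), the Picard iterates for $z$ stay bounded in this local norm.

\begin{Lemma}\label{tan}
Under the hypotheses of Theorem \ref{T1}, the norms $\|\phi X_jz\|$ and $\|\phi\,\partial_d(s\nabla\varrho)\|$ are bounded on $(0,T+1)$. For kinematic hardening, so is $\|\phi X_j\nabla u\|$.
\end{Lemma}

\begin{proof}
We may assume $\mu>0$. From $\diver s=0$ we get $\partial_d(s\nabla\varrho)=-\sum_{j<d}(X_js)e_j$, so the second bound follows from the first.

Fix $j$ and write $X=X_j$, $q=\nabla\partial_j\varphi$. Let $\Omega(x)$ be a skew matrix, chosen below. Put $\mathcal Le=Xe+\Omega e-e\Omega$ for matrices and $\mathcal L=X$ for scalars. Since $\Phi$ is convex and rotation invariant, $\mathcal LP\cdot\mathcal Lz\ge0$. Apply $\mathcal L$ to \eqref{eq} and test with $\phi^2\mathcal Ly$. With $w=\phi^2X\dot v\in\mathcal V$, \eqref{basic} gives
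\begin{equation}\label{tan1}
\frac12\frac d{dt}\int\phi^2\cA\mathcal Ly\cdot\mathcal Ly\le C\|\phi\mathcal Ly\|+\int\phi^2\mathcal LP\cdot\mathcal Lz_0+\int\mathcal Ls\cdot\nabla w .
\end{equation}
For smooth $w\in\mathcal V$ supported in $U$ we have $Xw\in\mathcal V$ and $X\nabla w=\nabla Xw-\partial_dw\otimes q$. By density,
\begin{equation}\label{tan2}
\int Xs\cdot\nabla w=\int s\cdot(\partial_dw\otimes q).
\end{equation}

\emph{Kinematic hardening.} Take $\Omega=0$. The term with $z_0$ vanishes. Write $w=\dot W$ with $W=\phi^2Xv$. Since $\eps(u)=A\sigma+H\xi$, Korn's inequality gives $\|\nabla W\|\le C(1+\|\phi Xy\|)$. Integrate \eqref{tan2} by parts in time and apply Gronwall's lemma to \eqref{tan1}. This bounds $\|\phi Xy\|$ and $\|\nabla W\|$.

\emph{Isotropic hardening.} The term with $z_0$ equals $-\int P\cdot\mathcal L(\phi^2\mathcal Lz_0)$, which is at most $C\|\sigma_0\|_{2,2}$. Choose
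\[
\Omega=\frac{q\otimes\nabla\varrho-\nabla\varrho\otimes q}{|\nabla\varrho|^2},\qquad c=\frac{q\cdot\nabla\varrho}{|\nabla\varrho|^2},\qquad \mathsf M=e_d\otimes q+\Omega-cI.
\]
These are Lipschitz, and $\mathsf M^T\nabla\varrho=0$. Using \eqref{tan2} and $\Omega w,\,cw\in\mathcal V$, we find
\[
\int\mathcal Ls\cdot\nabla w=\int s\cdot(\nabla w\,\mathsf M)+O(\|s\|\,\|w\|),\qquad \nabla w\,\mathsf M=\sum_{k<d}X_kw\otimes\mathsf M^Te_k .
\]
Integration by parts along the $X_k$ bounds this by $C(1+\sum_k\|\phi X_ky\|)$. Sum over $j$ and apply Gronwall's lemma.
\end{proof}

\section{Normal derivative estimates}\label{normal}

From now on $h>0$ is a small number and $\Delta=\Delta^{he_d}$. The indices $1$ and $2$ denote values at $x$ and $x+he_d$.

\subsection{Two pointwise inequalities}
Monotonicity gives $\Delta P\cdot\Delta z\ge0$ and $\delta_\tau P\cdot\delta_\tau z\ge0$. These two quantities control the rates.

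\begin{Lemma}\label{point}
For both models and $\mu\ge0$,
\begin{align}
-\Delta P\cdot\Delta M\dot z&\le\tau^{-1}\Big(\Delta P\cdot\Delta z+\sum_{i=1,2}\delta_\tau P_i\cdot\delta_\tau z_i\Big),\label{four}\\
|\Delta P|^2&\le C\big(|\Delta\dot z|^2+\tau^{-1}\Delta P\cdot\Delta z+|\dot z_2-M^-\dot z_2|^2\big).\label{DP}
\end{align}
\end{Lemma}

\begin{proof}
Let $+$ denote values at time $t+\tau$. Add the subgradient inequalities along the cycle $z_1,z_2^+,z_2,z_1^+$:
\[
P_1\cdot(z_2^+-z_1)+P_2^+\cdot(z_2-z_2^+)+P_2\cdot(z_1^+-z_2)+P_1^+\cdot(z_1-z_1^+)\le0 .
\]
This says $-\Delta P\cdot\Delta z^+\le\sum_i\delta_\tau P_i\cdot\delta_\tau z_i$. Since $\tau M\dot z=z^+-z$, we obtain \eqref{four}.

For kinematic hardening, $|\Delta P|\le C|\Delta\dot\xi|$. For isotropic hardening, $\lambda=H\dot\xi$ and $|\Delta P|\le C|\Delta\lambda|+\min_i\lambda_i\,|\Delta n|$. So we may assume $\lambda_1,\lambda_2>0$. Then $r_i:=|\sigma_{iD}|\ge\xi_i$, and
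\[
\Delta P\cdot\Delta z=\Delta\lambda\,\Delta F+\tfrac12(\lambda_1r_2+\lambda_2r_1)|\Delta n|^2,\qquad \Delta\lambda\,\Delta F\ge0 .
\]
If $\lambda_2\le2Hr_2/\tau$, then $\lambda_1\lambda_2|\Delta n|^2\le4H\tau^{-1}\Delta P\cdot\Delta z$. Otherwise $M^-\lambda_2\le H\xi_2/\tau\le\lambda_2/2$, so $\lambda_2\le2|\lambda_2-M^-\lambda_2|$. In both cases \eqref{DP} follows.
\end{proof}

\subsection{Estimate on a strip}

\begin{Lemma}\label{strip}
Let $0<\theta<1/2$, and let $w\in L^2(0,\infty)$ take values in a Hilbert space. If $\|w(\cdot+h)-w\|_{L^2(0,\infty)}\le Lh^\theta$ for $h\le h_0$, then
\[
\|w\|_{L^2(0,h)}\le C\big(L+\|w\|_{L^2(0,\infty)}\big)h^\theta .
\]
\end{Lemma}

\begin{proof}
Comparing $w$ on $(0,h)$ and on $(h,2h)$ gives $\sqrt2\,\|w\|_{L^2(0,h)}\le\|w\|_{L^2(0,2h)}+Lh^\theta$. Iterate this up to the scale $h_0$, using $2^\theta<\sqrt2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
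Let $\mu>0$ and put
\[
L=1+\sup_{0<h\le h_0}h^{-1/3}\big(\|\phi\Delta\dot z\|_Q+\|\phi\Delta P\|_Q\big).
\]
This number is finite by the qualitative regularity noted above. By \eqref{law} and Korn's inequality, $\|\Delta(\phi\nabla\dot v)\|_Q\le CLh^{1/3}$. By Lemma \ref{strip}, the $L^2$ norm of $\phi\nabla\dot v$ on $(0,T)\times\{0<\varrho<h\}$ is therefore at most $CLh^{1/3}$.

Let $\tilde s$ be $s(t)$ or $s(t+\tau)$. Since $\diver\tilde s=0$ and $\nabla\varrho$ does not depend on $x_d$,
\begin{equation}\label{flux}
\begin{gathered}
\int\phi^2\eps(\Delta\dot v)\cdot\Delta\tilde s=-2\int\phi\,\Delta\dot v\cdot\Delta\tilde s\,\nabla\phi-J,\\
J:=\int_{\{\varrho=0\}}\phi^2\Delta\dot v\cdot\Delta(\tilde s\nabla\varrho)\,dx'.
\end{gathered}
\end{equation}
Write both differences in $J$ as integrals of $\partial_d$ across the strip. On each such segment $\phi$ varies by $O(h)$. The Cauchy--Schwarz inequality and Lemma \ref{tan} give
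\[
\int_0^T|J|\,dt\le Ch(Lh^{1/3}+h)\le CLh^{4/3}.
\]

Apply $\Delta$ to \eqref{eq} and test with $\phi^2\Delta y$. The terms with $\nabla\phi$ and $\dot f$ are at most $Ch\|\phi\Delta y\|$. Also $|\iint\phi^2\Delta P\cdot\Delta z_0|\le CLh^{4/3}$. Hence
\begin{equation}\label{en}
\sup_t\|\phi\Delta z\|^2+\iint\phi^2\Delta P\cdot\Delta z\le CLh^{4/3}.
\end{equation}

Now test the same equation with $\phi^2\Delta M\dot y$. We have
\[
\cA\Delta\dot y\cdot\Delta M\dot y\ge c|\Delta\dot y|^2-C|\Delta(\dot y-M\dot y)|^2 .
\]
The terms with $\nabla\phi$, $\dot f$ and $\dot z_0$ are $O(h)$ by \eqref{basic}. Since $\tau M\dot s=\delta_\tau s$, the boundary integrals contribute at most $C\tau^{-1}Lh^{4/3}$. For the term with $P$ use \eqref{four}, \eqref{en} and Lemma \ref{time}. Together with \eqref{DP}, this gives
\begin{equation}\label{rate}
\|\phi\Delta\dot z\|_Q^2+\|\phi\Delta P\|_Q^2\le C\big(h+\tau+\tau^{-1}Lh^{4/3}\big).
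\end{equation}
Choose $\tau=L^{1/2}h^{2/3}$; if this exceeds $1$, use \eqref{basic} instead. We obtain $L\le C(1+L^{1/4})$, so $L\le C$.

This proves the estimates of $(R_{2/3})$ for inward shifts along $e_d$. Repeat the argument for $d$ linearly independent directions close to the inner normal. Any small vector is a difference of two nonnegative combinations of these directions, of comparable length, so $(R_{2/3})$ follows. The case $\mu=0$ follows by weak lower semicontinuity. \qed

\medskip
For kinematic hardening and a flat boundary, the same two tests apply to tangential shifts. Then $J=0$ and $\Delta P\cdot\Delta z_0=0$, so $Lh^{4/3}$ is replaced by $h^2$ in \eqref{en} and \eqref{rate}. Taking $\tau=h$, we recover an estimate of \cite{BFS}:
\begin{equation}\label{tanrate}
\|\phi\Delta^{he_j}\dot z\|_Q+\|\phi\Delta^{he_j}\nabla\dot u\|_Q\le Ch^{1/2},\qquad j<d.
\end{equation}

\section{Normal derivatives: the case of kinematic hardening}

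Here $\mu=0$ and $\varrho=x_d$, and we scale so that $\kappa=1$. Norms without a cut-off are taken over suitable compact subsets of $\overline\mO\cap U$. Put $p=H\xi$ and $\beta=\sigma_D-\xi_D$, so that $\dot p=\lambda\beta$ and $\Delta P\cdot\Delta z=\Delta\dot p\cdot\Delta\beta$.

\subsection{Reduction to an ordinary differential equation}
Collect the quantities whose normal derivative is under control:
\[
g=\big((\eps_{ij}(v))_{i,j<d},\ se_d,\ f\big).
\]
The integrated form of \eqref{eq} is $\cA y+(p,-p)=(\eps(v),0)+f$. Write $a\odot b$ for the symmetric tensor product. The map $a\mapsto A^{-1}(a\odot e_d)e_d$ is invertible, so $\eps(v)$ and $y$ are linear functions of $(g,p)$. In particular,
\begin{equation}\label{ode}
\beta=\mathsf Tg-\cB p
\end{equation}
with constant linear maps $\mathsf T$ and $\cB$.

Consider two states $(g,p)$ and $(\tilde g,\tilde p)$. If $g=\tilde g=0$, then $\eps(\tilde v)\cdot s=0$, and therefore $\cB p\cdot\tilde p=\cA y\cdot\tilde y$. Thus $\cB$ is symmetric and positive definite on deviators. It also follows that, for general states,
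\begin{equation}\label{bil}
\eps(\tilde v)\cdot s=\mathsf T_0\tilde g\cdot g+\mathsf T_1\tilde g\cdot p+\tilde p\cdot\mathsf T_2g
\end{equation}
with constant $\mathsf T_i$; there is no term in $(\tilde p,p)$.

Let $S$ be the mollification in $x'$ at scale $1/k$ with an even kernel, for large $k$. By compatibility and equilibrium, $\partial_dg$ is a combination of $\partial_df$ and tangential derivatives of $(\nabla v,s)$. Hence Lemma \ref{tan} and \eqref{tanrate} give
\begin{equation}\label{g}
\sup_t\|\Delta g\|\le Ch,\quad\ \|S\Delta\dot g\|_Q\le Chk^{1/2},\quad\ \|(I-S)(\dot g,\nabla\dot v)\|_Q\le Ck^{-1/2}.
\end{equation}
The choice $k=1/h$ shows that $\|\Delta\dot g\|_Q\le Ch^{1/2}$.

\subsection{An estimate for two trajectories}

\begin{Lemma}\label{lyap}
Let $\beta_1,\beta_2,\Gamma$ be absolutely continuous deviators on $[0,t]$ with $|\beta_i|\le1$. Let $\lambda_i\ge0$ be integrable, with $\lambda_i(1-|\beta_i|)=0$. Put
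\[
b=\beta_2-\beta_1,\quad \pi=\lambda_2\beta_2-\lambda_1\beta_1,\quad \gamma=\dot b+\cB\pi,\quad \mathsf m=\sum_i(|\dot\beta_i|+\lambda_i).
\]
Then for $0<\eta\le1$, with $C$ depending only on $\cB$,
\[
\int_0^t\Gamma\cdot\pi\le\frac12\int_0^t\pi\cdot b+C\sum_{t'\in\{0,t\}}|\Gamma(t')||b(t')|+C\int_0^t|\Gamma|\big(|\gamma|+\eta^{-1}|\dot\Gamma|+\eta\,\mathsf m\big).
\]
\end{Lemma}

\begin{proof}
Let $\bar\beta=\frac12(\beta_1+\beta_2)$, $\psi=\bar\beta\cdot b=\frac12(|\beta_2|^2-|\beta_1|^2)$ and $\Psi=\frac12|b|^2+|\psi|$. If $\lambda_1>0$, then $\psi\le0$ and $-\beta_1\cdot b=\Psi$. Likewise $\beta_2\cdot b=\Psi$ if $\lambda_2>0$. Hence
\begin{equation}\label{diss}
\pi\cdot b=(\lambda_1+\lambda_2)\Psi\ge|\pi|\Psi .
\end{equation}

Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ is the projection of $\Gamma$ onto the ball of radius $\eta^2$. Then $|\Gamma_i|\le|\Gamma|$ and $|\dot\Gamma_i|\le|\dot\Gamma|$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Lambda\ge1$ we construct $\Theta_i$ with $|\Theta_i|\le C|\Gamma||b|$ and
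\begin{equation}\label{claim}
\Gamma_i\cdot\pi+\dot\Theta_i\le C\Lambda^{-1}\pi\cdot b+C_\Lambda|\Gamma|\big(|\gamma|+\eta^{-1}|\dot\Gamma|+\eta\,\mathsf m\big).
\end{equation}
The lemma then follows by taking $\Lambda$ large. Each $\Theta_i$ will be a locally Lipschitz function of $(\Gamma_i,b,\bar\beta)$ that vanishes when $\Gamma_i=0$. So it suffices to check \eqref{claim} where $\Gamma_i\ne0$.

\emph{The part $\Gamma_2$.} Here $|\Gamma|>\eta^2$. Put $\chi=\chi_0(|b|^2/(\Lambda|\Gamma_2|))$ and $\Theta_2=\chi\,\cB^{-1}\Gamma_2\cdot b$. Since $\pi=\cB^{-1}(\gamma-\dot b)$,
\[
\Gamma_2\cdot\pi+\dot\Theta_2=(1-\chi)\Gamma_2\cdot\pi+\chi\,\cB^{-1}\Gamma_2\cdot\gamma+\chi\,\cB^{-1}\dot\Gamma_2\cdot b+\dot\chi\,\cB^{-1}\Gamma_2\cdot b .
\]
The last term vanishes unless $0<\chi<1$, and there it is at most $C(|\Gamma_2|(|\gamma|+|\pi|)+|b||\dot\Gamma|)$. Where $\chi<1$, \eqref{diss} gives $|\Gamma_2||\pi|\le2\Lambda^{-1}\pi\cdot b$. Where $\chi>0$, we have $|b|\le C_\Lambda|\Gamma|^{1/2}\le C_\Lambda|\Gamma|/\eta$. This proves \eqref{claim} for $i=2$.

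\emph{The part $\Gamma_1$.} Choose a smooth field $\mathsf a$ with $\mathsf a(\beta)=\beta/(\cB\beta\cdot\beta)$ for $|\beta|=1$, and put $a=\Gamma_1\cdot\mathsf a(\bar\beta)$. If $\lambda_i>0$, then $\Gamma_1\cdot\beta_i=a\,\bar\beta\cdot\cB\beta_i+O(|\Gamma_1||b|)$. Moreover, $\bar\beta\cdot\cB\pi=\bar\beta\cdot\gamma-\dot\psi+\dot{\bar\beta}\cdot b$. Therefore
\[
\Gamma_1\cdot\pi=-a\dot\psi+O\big(|\Gamma_1|(|\gamma|+|b|\mathsf m)\big).
\]
Put $\chi=\chi_0(\Psi/(\Lambda|\Gamma_1|))$ and $\Theta_1=\chi a\psi$. Then
\[
\Gamma_1\cdot\pi+\dot\Theta_1\le(1-\chi)|\Gamma_1||\pi|+C\chi|\Gamma_1|(|\gamma|+|b|\mathsf m)+\chi|\dot a\psi|+|\dot\chi a\psi|.
\]
We have $|\dot a|\le C(|\dot\Gamma|+\eta^2\mathsf m)$ and $|\dot\Psi|\le C(|\gamma|+|\pi|+|b|\mathsf m)$. The last term vanishes unless $0<\chi<1$, and there it is at most $C(|\Gamma_1||\dot\Psi|+\Psi|\dot\Gamma|)$. Where $\chi<1$, \eqref{diss} gives $|\Gamma_1||\pi|\le\Lambda^{-1}\pi\cdot b$. Where $\chi>0$, we have $|\psi|\le\Psi\le2\Lambda|\Gamma_1|$ and $|b|\le C_\Lambda\eta$. This proves \eqref{claim} for $i=1$.
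\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Suppose that $\|\phi\Delta\dot z\|_Q\le Ch^{\alpha/2}$ for every cut-off $\phi$, where $2/3\le\alpha<8/11$. By Section \ref{normal} this holds for $\alpha=2/3$. We prove the normal estimates of $(R_{\alpha'})$, for every cut-off, whenever $\alpha'<2/3+\alpha/12$. The iterates of $\alpha\mapsto2/3+\alpha/12$ increase to $8/11$, and tangential shifts are covered by Lemma \ref{tan} and \eqref{tanrate}. So this suffices.

Take a smooth partition of unity in $x_d\ge0$ made of functions $\zeta_\ell$, for $\ell=2^ih\in[h,h^{1/2}]$, and one further function $\zeta_\infty$. We require $\operatorname{supp}\zeta_\ell\subset[0,4\ell]$, $|\zeta_\ell'|\le C/\ell$ and $|\zeta_\infty'|\le Ch^{-1/2}$. Only $\zeta_h$ may be nonzero at $x_d=0$. For one of these functions $\zeta$ put
\[
E(t)=\frac12\int\phi^2\zeta\,\cA\Delta y\cdot\Delta y+\int_0^t\!\!\int\phi^2\zeta\,\Delta\dot p\cdot\Delta\beta,\qquad E_*=\sup_{t\le T}E(t).
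\]
Let $\mathcal O_*$ denote any term bounded by $C(h^{3/2}+hE_*^{1/2})$. Testing as for \eqref{en} gives
\begin{equation}\label{E}
E(t)=\int_0^t\!\!\int\phi^2\zeta\,\eps(\Delta\dot v)\cdot\Delta s+\mathcal O_* .
\end{equation}
We integrate by parts in $x$, using $\|\Delta\dot v\|+\|\Delta se_d\|\le Ch$. For $\zeta=\zeta_\infty$ this gives $E_*\le Ch^{3/2}$.

For $\zeta=\zeta_\ell$ split $\dot v=(I-S)\dot v+S\dot v$. In the first part, integrate by parts in $x$ and use \eqref{g}. The term containing $\zeta'$ is at most $C\ell^{-1}h^2k^{-1/2}$. So is the boundary integral, which occurs only for $\ell=h$ and is estimated like $J$. The term containing $\nabla\phi$ is $\mathcal O_*$.

In the second part use \eqref{bil}. The $\mathsf T_0$ term is $O(h^{3/2})$. In the $\mathsf T_1$ term we integrate by parts in time, and the endpoint term is $\mathcal O_*$. In the $\mathsf T_2$ term we move $S$ onto $\Delta g$. Commuting $S$ with $\phi^2$ costs $Ck^{-1}h\|\Delta\dot p\|_Q\le Ck^{-1}h^{4/3}$. What remains is
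\[
\int_0^t\!\!\int\phi^2\zeta\,\Gamma\cdot\Delta\dot p,\qquad\Gamma=(\mathsf T_2-\mathsf T_1)S\Delta g .
\]
Apply Lemma \ref{lyap} for almost every $x$. By \eqref{ode}, $\gamma=\mathsf T\Delta\dot g$. By Lemma \ref{strip} and our assumption, the $L^2$ norm of $\phi\mathsf m$ on $(0,T)\times\{x_d<4\ell\}$ is at most $C\ell^{\alpha/2}$. After absorbing $\frac12E(t)$ and $\mathcal O_*$, we arrive at
\[
E_*\le C\big(h^{3/2}+k^{-1}h^{4/3}+\ell^{-1}h^2k^{-1/2}+\eta^{-1}h^2k^{1/2}+\eta h\ell^{\alpha/2}\big).
\]
Choose
\[
k=(h\ell^{-2-\alpha/2})^{2/3}\ge h^{-\alpha/6},\qquad \eta=(h^2\ell^{-1-\alpha})^{1/3}\le1 .
\]
Each of the last three terms then equals $h^{5/3}\ell^{\alpha/6-1/3}$. Since $\ell\ge h$, we get $E_*\le Ch^{4/3+\alpha/6}$. Summing over the $O(|\log h|)$ layers,
\[
\sup_t\|\phi\Delta z\|^2+\iint\phi^2\Delta P\cdot\Delta z\le Ch^{2\alpha'} .
\]

Finally, multiply $\Delta\dot\beta+\cB\Delta\dot p=\mathsf T\Delta\dot g$ by $\phi^2\cB^{-1}\Delta M\dot\beta$. By \eqref{four} and Lemma \ref{time},
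\[
\|\phi\Delta\dot\beta\|_Q^2\le C(h+\tau+\tau^{-1}h^{2\alpha'}).
\]
Take $\tau=h^{\alpha'}$. Since $\dot y$ and $\eps(\dot v)$ are linear functions of $(\dot g,\dot\beta)$, Korn's inequality completes the step. \qed

\section{Proof of Theorem \ref{T3}}

We let the stress travel many times around a loop on the yield surface. A small plane wave then acquires a geometric phase that depends on its direction. For a slightly complex direction this phase becomes exponential growth, in a thin boundary layer that is cheap to drive. We prescribe the displacement, compute $z$ from the flow rule, and read off the data at the end.

Write $A^{-1}e=2Ge+G'(\operatorname{tr}e)I$, where $G>0$ and $2G+dG'>0$. Products of complex vectors are bilinear. On functions of $\theta$, a prime denotes $d/d\theta$.

\subsection{A cyclic path and its perturbations}
Consider the orthonormal deviators
\begin{gather*}
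n_0=\tfrac12(e_1\odot e_1-e_2\odot e_2)+e_1\odot e_d,\qquad n_1=\sqrt2\,e_1\odot e_2,\\
n_2=\tfrac1{\sqrt6}(e_1\odot e_1+e_2\odot e_2-2e_d\odot e_d).
\end{gather*}
For a small $r>0$, fixed in Lemma \ref{wave}, put
\[
n(\theta)=\sqrt{1-r^2}\,n_0+r\cos\theta\,n_1+r\sin\theta\,n_2,\qquad\bar z=(\kappa n,0),\qquad\bar e=\frac{\kappa n}{2G}.
\]
This path lies on $\{F=0\}$ and solves the flow rule with $\lambda=0$. Along it, $N=N_0+\cos\theta\,N_1+\sin\theta\,N_2$ with constant $N_i$. The linearized law for a strain perturbation $e$ is
\begin{equation}\label{lin}
\cA\hat z'+\hat\lambda N=(e',0),\qquad N\cdot\hat z=0 .
\end{equation}
Let $(\hat z[e],\hat\lambda[e])$ be its solution with $\hat z(0)=0$. Let $m$ be large, and let $|\cdot|_*$ be the norm of $C^2([0,m])$. Constants are independent of $m$.

\begin{Lemma}\label{resp}
We have $|\hat z[e]|_*+\sup|\hat\lambda[e]|\le Cm^2|e|_*$. If $|e|_*\le m^{-5}$, the problem
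\[
\cA z'+\lambda N(z)=(\bar e'+e',0),\qquad F(z)=0,\qquad z(0)=\bar z(0)
\]
has a solution on $[0,m]$, with no sign imposed on $\lambda$. It satisfies
\[
z=\bar z+\hat z[e]+\mathcal R(e),\qquad|\lambda-\hat\lambda[e]|\le Cm^6|e|_*^2 ,
\]
where $\mathcal R$ is a $C^1$ map into $C^2([0,m])$ with $\mathcal R(0)=0$ and $\|D\mathcal R(e)\|\le Cm^6|e|_*$.
\end{Lemma}

\begin{proof}
The condition $N(z)\cdot z'=0$ determines $\lambda$. The problem becomes $z'=V(z)(\bar e'+e')$, with $V$ smooth near the path, and this equation preserves $F$.

Its linearization at $e=0$ says that $\cA w'$ is parallel to $N$ and that $N\cdot w$ is constant. Let $w_T$ be the $\cA$-orthogonal projection of $w$ onto $N^\perp$. Then $(\cA w_T\cdot w_T)'\le C|N\cdot w||w_T|$. So the propagator is $O(m)$ on $[0,m]$, and the Duhamel operator $\mathcal T:C^1\to C^2$ has norm $O(m^2)$.

Now $w=z-\bar z$ must solve $w=\mathcal T[V(\bar z)e'+\mathsf Q(\theta,w,e')]$. Here $\mathsf Q$ is smooth, periodic in $\theta$, and vanishes to second order at $(w,e')=0$. For $|e|_*\le m^{-5}$ the right side is a contraction on a ball $|w|_*\le Cm^2|e|_*$. Its fixed point is $C^1$ in $e$, with derivative $O(m^2)$. The bounds follow from $\mathcal R=\mathcal T\mathsf Q$ and the formula for $\lambda$.
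\end{proof}

We shall need a perturbation that makes $\lambda$ positive. Since $ne_d\cdot e_1=\frac12\sqrt{1-r^2}$, the vector
\begin{equation}\label{a0}
a_0(\theta)=\frac{N(\theta)\cdot\cA^{-1}\int_0^\theta N}{G\sqrt{1-r^2}}\,e_1
\end{equation}
satisfies $\hat\lambda[a_0\odot e_d]=1$, as one checks by integrating \eqref{lin}. Also $a_0(0)=0$ and $|a_0|_*\le Cm$.

\subsection{Growing plane waves}
For a vector $\nu$ put $R_\nu(e,\zeta)=\cA^{-1}(e-c\odot\nu,\zeta)$, where $c$ is chosen so that the stress component annihilates $\nu$. This map is holomorphic for complex $\nu$ near $e_d$. For real $\nu\neq0$ it is the Riesz map of $W_\nu=\{z:\sigma\nu=0\}$ with the inner product given by $\cA$. If
\begin{equation}\label{transport}
\hat z'=-\hat\lambda R_\nu N,\qquad N\cdot\hat z=0,
\end{equation}
then $\hat z$ solves \eqref{lin} with $e=a\odot\nu$, where $(a'\odot\nu,0)=\hat\lambda(N-\cA R_\nu N)$.

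\begin{Lemma}\label{wave}
For small $\eta>0$ and $\nu=e_d+i\eta e_1$, there is a complex solution of \eqref{lin} on $\mathbb R$ with $e=a\odot\nu$ and $\hat\sigma\nu=0$. For some $\varsigma\in[c\eta,C\eta]$, the functions $a$, $\hat z$ and their first two derivatives are bounded by $Ce^{\varsigma\theta}$, while $|\hat\sigma(\theta)|\ge ce^{\varsigma\theta}$. The constants do not depend on $\eta$.
\end{Lemma}

\begin{proof}
Let $\mathsf G_{ij}(\nu)=N_i\cdot R_\nu N_j$ for $0\le i,j\le2$. For a real unit vector $\nu$ and a deviator $e$, the vector in the definition of $R_\nu$ is $c=2(e\nu-\vartheta(e\nu\cdot\nu)\nu)$, where $\vartheta=(G+G')/(2G+G')$. So, up to the factors $\sqrt{1-r^2},r,r$ in each index, the stress components contribute to $\mathsf G$ the matrix
\[
q_{ij}=2G\big(\delta_{ij}-2\,n_i\nu\cdot n_j\nu+2\vartheta(n_i\nu\cdot\nu)(n_j\nu\cdot\nu)\big).
\]
The hardening components contribute a constant nonnegative diagonal matrix. At $\nu=e_d$,
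\[
q=\operatorname{diag}\Big(G,\ 2G,\ \frac{2G(2G+3G')}{3(2G+G')}\Big)>0 .
\]
In particular, the stress components of the $R_\nu N_i$ are linearly independent near $e_d$. Along $\nu=e_d+te_1$, the derivatives of $q_{00},q_{11},q_{22}$ at $t=0$ are $-2G,0,0$.

Seek $\hat z=\sum_ic_iR_\nu N_i$. With $\mathsf g=(1,\cos\theta,\sin\theta)$, the system \eqref{transport} becomes
\[
c'=-\frac{\mathsf g'\cdot\mathsf Gc}{\mathsf g\cdot\mathsf G\mathsf g}\,\mathsf g,\qquad \mathsf g\cdot\mathsf Gc=0 .
\]
The differential equation conserves $\mathsf g\cdot\mathsf Gc$. For real $\nu$, the system describes parallel transport on the unit sphere of $(\mathbb R^3,\mathsf G)$ along the normalized curve $\mathsf g$. By the Gauss--Bonnet theorem, the monodromy matrix of the differential equation has eigenvalues $1$ and $e^{\pm i\omega}$, where $\omega$ is the enclosed area:
\[
\omega(\nu)=\int_{\{b\in\mathbb R^2:\,|b|<1\}}\frac{\sqrt{\det\mathsf G}}{\big((1,b)\cdot\mathsf G(1,b)\big)^{3/2}}\,db .
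\]
The characteristic polynomial and $\omega$ are holomorphic in $\nu$, so this description persists for complex $\nu$ near $e_d$. Since $\omega(e_d)=O(r^2)$, we can fix $r$ with $0<\omega(e_d)<\pi$.

At a diagonal $\mathsf G$, the derivatives of $\omega$ with respect to the off-diagonal entries vanish by oddness. The substitution $b\mapsto\sqrt{\mathsf G_{00}}\,b$ shows that $\partial\omega/\partial\mathsf G_{00}<0$. Hence $\omega_1:=\frac d{dt}\omega(e_d+te_1)|_{t=0}$ is positive. For $\nu=e_d+i\eta e_1$, the eigenvalue $\Lambda=e^{-i\omega}$ therefore has modulus $e^{\omega_1\eta+O(\eta^2)}=:e^{2\pi\varsigma}$.

Take the solution $c$ that starts from a unit eigenvector. Since $\Lambda\ne1$, the conserved quantity $\mathsf g\cdot\mathsf Gc$ vanishes. The coefficients are periodic and uniformly smooth, so $|c(\theta)|$ is comparable to $e^{\varsigma\theta}$. This gives the bounds on $\hat z$, $\hat\sigma$ and $a'$. Finally, choose the primitive $a(\theta)=(\Lambda-1)^{-1}\int_\theta^{\theta+2\pi}a'$ and note that $|\Lambda-1|\ge c$.
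\end{proof}

The next lemma is used only for part (ii).

\begin{Lemma}\label{drift}
For isotropic hardening there is a real solution of \eqref{lin} on $[0,m]$ with $e=a\odot e_1$, $a(0)=0$, $\hat z(0)=0$ and
\[
\hat\sigma e_1=\frac\theta m\,n_1e_1,\qquad|\hat z|_*\le Cm,\qquad|a|_*\le Cm^2,\qquad|\hat\sigma(m)|\ge cm .
\]
\end{Lemma}

\begin{proof}
Write $R=R_{e_1}$, and let $\langle\cdot,\cdot\rangle$ be the inner product given by $\cA$. We have $RN_1=0$, while $RN_0$ and $RN_2$ are independent. In their plane, the unit vector $\mathsf e=RN/|RN|$ has polar angle $\mathsf a(\sin\theta)$, where the derivative $\mathsf a_1$ of $\mathsf a$ does not vanish on $[-1,1]$.

Seek $\hat z=(\theta/m)(n_1,0)+w$ with $w$ in this plane. Since $An_1$ is a multiple of $e_2\odot e_1$, \eqref{lin} holds for a suitable $a$ provided that $w'=-\hat\lambda RN$ and $N\cdot\hat z=0$. These conditions are equivalent to
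\[
\langle w,\mathsf e\rangle=-\frac{r\theta\cos\theta}{m|RN|},\qquad\langle w,\mathsf e^\perp\rangle'=\mathsf a_1(\sin\theta)\,\frac{r\theta\cos^2\theta}{m|RN|}.
\]
The last expression has a fixed sign. With $w(0)=0$ we get $|w|_*\le Cm$ and $|w(m)|\ge cm$. Since $\hat\xi=n\cdot\hat\sigma$, the lower bound passes to $\hat\sigma$.
\end{proof}

\subsection{One localized solution}
Put $\delta=m^{-12}$, and choose the remaining parameters as follows.

\emph{Case (i).} Let $\eta=m^{-4/5}$, $\nu=e_d+i\eta e_1$ and $K=m^{1/5}\delta^{-d-3}$. Take $(a,\hat z)$ from Lemma \ref{wave}, multiplied by $e^{-\varsigma m}$. Then $|a|_*+|\hat z|_*\le C$, $|\hat\sigma(m)|\ge c$ and $|\hat z(0)|\le Ce^{-cm^{1/5}}$.

\emph{Case (ii).} Let $\nu=ie_1$ and $K=m^{-1/2}\delta^{-(d+5)/2}$. Take $(a,\hat z)$ from Lemma \ref{drift}, with $a$ replaced by $-ia$.

We need three cut-off functions. Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[10,\infty)$, with $-1\le t\,\frac{d\rho}{dt}\le0$. Let $\Psi(t)=e^{-1/t}$ for $t>0$ and $\Psi(t)=0$ otherwise. We evaluate $\Psi$ and its derivative $\Psi_1$ at $1-(|x'|^2+x_d)/\delta^2$. Let $\chi(x)=\chi_0(x'/\delta,x_d/\delta^2)$ with $\chi_0\in C_c^\infty(B_{1/2})$. In case (i), $\chi_0=1$ on $B_{1/4}$. In case (ii), $\chi_0$ is supported in $\{x_d>0\}$ and equals $1$ on some ball. In both cases $\Psi_1\ge c$ on $\mO\cap\operatorname{supp}\chi$, and $|\nabla^j\chi|\le C(\delta K)^j$.

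On $[0,m]\times\mO$ define $u=w_0+w_1+w_2$ by
\begin{gather*}
w_0=\rho(|x|/\delta)\,\bar e(\theta)x,\qquad w_1=-\delta^3\Psi\,a_0(\theta),\\
w_2=-\delta^2K^{-1}\chi\operatorname{Re}\big[(a(\theta)-a(0))e^{-K\nu\cdot x}\big].
\end{gather*}
With $e=\eps(w_1+w_2)$, put
\[
z=(A^{-1}\eps(w_0),0)+\hat z[e]+\mathcal R(e).
\]

\paragraph{\bf The flow rule}
The matrix $\nabla w_0$ is $\bar e$ times a symmetric matrix with eigenvalues in $[-1,1]$. Hence $2G|\eps(w_0)_D|\le\kappa$. So wherever $\Psi=0$, the pair $(u,z)$ is an admissible elastic evolution.

Where $\Psi>0$ we have $\eps(w_0)=\bar e$ and $\eps(w_1)=\delta\Psi_1\,a_0\odot(e_d+2x')$, with $|x'|\le\delta$. Thus
\[
|e|_*\le Cm\delta\Psi_1,\qquad|e-\delta\Psi_1a_0\odot e_d|_*\le Cm^2\delta^2\Psi_1 .
\]
Lemma \ref{resp} applies, and by \eqref{a0} it gives $\lambda=\delta\Psi_1(1+O(m^8\delta))\ge0$. So $(u,z)$ solves the plastic flow rule everywhere.

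\medskip
\paragraph{\bf The principal part}
Put
\[
z_2=\delta^2\chi\operatorname{Re}\big[\hat z(\theta)e^{-K\nu\cdot x}\big],\qquad \mathsf E=\delta^2|e^{-K\nu\cdot x}|\,1_{\operatorname{supp}\chi}.
\]
By the choice of $K$, the number $K\|\mathsf E\|$ is comparable to $m^{1/10}$ in case (i) and to $m^{-1/2}$ in case (ii). We claim that
\begin{equation}\label{rest}
\big\||\nabla(z-z_2)|_*\big\|+\big\||\nabla^2(u-w_2)|_*\big\|\le Cm^{-3}.
\end{equation}
The contributions are as follows.
\begin{itemize}
\item The field $w_0$ contributes $C\delta^{d/2-1}\le Cm^{-6}$. Here we use $d\ge3$.
\item We have $\||\nabla^2w_1|_*\|\le Cm\delta$, so $\hat z[\eps(w_1)]$ contributes $Cm^3\delta$.
\item We have $\||\nabla^2w_2|_*\|\le Cm^{3/2}$. The part of $\eps(w_2)$ containing $\nabla\chi$ gains a factor $\delta$, so its linear response contributes $Cm^{7/2}\delta$.
\item The linear response to the rest of $\eps(w_2)$ is $z_2$, up to the effect of $\hat z(0)$. That effect is exponentially small, because \eqref{lin} with $e=0$ conserves $\cA\hat z\cdot\hat z$.
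\item The remainder $\mathcal R(e)$ contributes $Cm^6\cdot m\delta\cdot m^{3/2}=Cm^{-7/2}$.
\end{itemize}
This proves \eqref{rest}. All fields are supported in $B_{10\delta}$, so the lower order norms obey the same bound.

\medskip
\paragraph{\bf The size of the data}
Fix smooth nondecreasing $\vartheta_1,\vartheta_2:[0,T]\to[0,1]$. Let $\vartheta_1(0)=0$ and $\vartheta_1=1$ on $[T/4,T]$. Let $\vartheta_2=0$ on $[0,T/4]$ and $\vartheta_2=1$ on $[T/2,T]$. Put
\[
(u^m,z^m)(t)=\vartheta_1(t)\,(u,z)(m\vartheta_2(t)).
\]
The state at $\theta=0$ is elastic and the law is rate independent. So this pair solves \eqref{law} and starts from zero. Denoting the outer normal by $\mathbf n$, we claim that
\begin{equation}\label{cost}
\begin{split}
&\|u^m\|_{W^{2,\infty}(W^{1,2})}+\|z^m\|_{W^{2,\infty}(L^2)}+\|\diver\sigma^m\|_{W^{1,\infty}(L^2)}\\
&\quad+\|u^m\|_{W^{1,\infty}(W^{3/2,2}(\partial\mO))}+\|\sigma^m\mathbf n\|_{W^{1,\infty}(W^{1/2,2}(\partial\mO))}\le Cm^{-1/10}.
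\end{split}
\end{equation}
Each time derivative costs at most a factor $Cm$. By \eqref{rest}, it remains to consider $w_2$ and $z_2$. Their first two norms are at most $Cm^4\|\mathsf E\|$, which is negligible. Next,
\[
\diver\sigma_2=\delta^2\operatorname{Re}\big[(\hat\sigma\nabla\chi-K\chi\hat\sigma\nu)e^{-K\nu\cdot x}\big].
\]
The term with $\nabla\chi$ contributes $Cm^2\delta K\|\mathsf E\|\le Cm^{-9}$.

In case (ii), $\hat\sigma\nu$ and its $t$-derivative are bounded, so the other term contributes $CK\|\mathsf E\|\le Cm^{-1/2}$. The boundary values vanish in this case.

In case (i), $\hat\sigma\nu=0$, and so $\hat\sigma e_d=-i\eta\hat\sigma e_1$. Since $K\eta\delta\ge1$, the $W^{\beta,2}(\partial\mO)$ norm of $\chi e^{-iK\eta x_1}$ is at most $C\delta^{(d-1)/2}(K\eta)^\beta$. Both boundary norms in \eqref{cost} are therefore at most
\[
Cm\,\delta^{(d+3)/2}K^{1/2}\eta^{3/2}=Cm^{1+1/10-6/5}=Cm^{-1/10}.
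\]
This proves \eqref{cost}.

\medskip
\paragraph{\bf The lower bound}
Let $t\ge T/2$. Take $h=K^{-1}e_d$ in case (i) and $h=\pi K^{-1}e_1$ in case (ii). Where $\chi=1$ at both $x$ and $x+h$, the shift multiplies $\sigma_2$ by $e^{-1}$ or by $-1$, respectively. This set contains many periods in $x_1$. Together with \eqref{rest}, this gives
\[
\|\Delta^h\sigma^m(t)\|_{B_{10\delta}}\ge c|\hat\sigma(m)|\,\|\mathsf E\|-Cm^{-3}K^{-1}\ge c\,m^{1/10}K^{-1}.
\]
In both cases $K\le m^{12d+37}$, and $(12d+37)/(250d)<1/10$ for $d\ge3$. Hence
\begin{equation}\label{low}
|h|^{-\alpha_0}\|\Delta^h\sigma^m(t)\|_{B_{10\delta}}\to\infty\qquad\text{as }m\to\infty .
\end{equation}

\subsection{Conclusion}
For $m=2^j$, $j\ge j_0$, translate $(u^m,z^m)$ to the boundary point $2^{-j}e_1$. If $j_0$ is large, the supports are disjoint and meet only the flat part of the boundary. By \eqref{cost}, the sum $(u,z)$ converges in all the norms appearing there. It satisfies the plastic flow rule almost everywhere.

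Let $u_0(t)$ be the harmonic extension of $u(t)|_{\partial\mO}$. Let $\sigma_0(t)$ be the $L^2$-orthogonal projection of $\sigma(t)$ onto $\{\eps(w):w\in W^{1,2}\}$. These are linear operations, bounded on $W^{1,2}$ and on $L^2$, respectively. Elliptic regularity for the Dirichlet problem and for the traction problem gives
\[
\|u_0\|_{2,2}\le C\|u\|_{W^{3/2,2}(\partial\mO)},\qquad\|\sigma_0\|_{1,2}\le C\big(\|\diver\sigma\|+\|\sigma\mathbf n\|_{W^{1/2,2}(\partial\mO)}\big),
\]
and likewise for the time derivatives. Both data vanish at $t=0$, so \eqref{data} holds.

By construction, \eqref{bc} holds for every splitting of the boundary. By uniqueness, $(u,z)$ is the solution for these data. Every ball centred at $0$ contains all but finitely many of the supports, so \eqref{low} proves both assertions of Theorem \ref{T3}. \qed

\end{document}
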